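\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\EXP}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\scrF}{\mathscr F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\uu}{{\underline u}}
\newcommand{\uv}{{\underline v}}
\newcommand{\uw}{{\underline w}}
\newcommand{\ue}{{\underline e}}
\newcommand{\uxi}{{\underline\xi}}
\newcommand{\ueta}{{\underline\eta}}
\newcommand{\uzeta}{{\underline\zeta}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf A short proof of the thermostat approximation\\
for a Kac system with two heat reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

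\begin{document}
\maketitle

\begin{abstract}
We consider a three dimensional Kac system of $M$ particles coupled to two reservoirs of $N$ particles each.
Bonetto, Loss and Powell showed that replacing the reservoirs by Maxwellian thermostats produces an error of order
$M/\sqrt N$ in the Gabetta--Toscani--Wennberg distance. We give a short proof of their estimate, which needs only
second moments and Taylor's formula. We also find how the constant depends on the initial state. It is uniform in $M$
unless the initial velocities are strongly correlated. For strongly correlated states the uniformity asserted in the
original statement fails, and our constant has the optimal order.
\end{abstract}

\section{Introduction}

Kac's model \cite{Kac} describes a spatially homogeneous gas by a Markov process in which randomly chosen pairs of
particles collide. Bonetto, Loss and Vaidyanathan \cite{BLV} coupled it to a Maxwellian thermostat, which supplies a
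fresh Gaussian partner for every collision. With several thermostats at different temperatures, models of this kind
relax exponentially to a non-equilibrium steady state. This was shown by Carlen, Lebowitz and Mouhot \cite{CLM} and by
Evans \cite{Evans}, using the Fourier distance $d_2$ of Gabetta, Toscani and Wennberg \cite{GTW}.

A thermostat is meant to stand for a large finite reservoir. For one reservoir and one dimensional velocities,
Bonetto, Loss, Tossounian and Vaidyanathan \cite{BLTV} justified the replacement, with an error of order $M/N$ in
$d_2$ at all times. Bonetto, Loss and Powell \cite{BLP} treated two reservoirs in three dimensions and obtained an
error of order $(1+t)M/\sqrt N$. Their proof rests on a functional inequality for ``interlaced sums'', which extends
one from \cite{BLTV} and takes three lemmas to establish. To apply it they need four derivatives of a Fourier
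transform, and hence a separate study of the evolution of the fourth moments. The extension to moving reservoirs by
Bonetto and Powell \cite{BP} follows the same strategy. There is a simpler $L^2$ theory \cite{BLTV,BPPCT}, but it
covers only one reservoir, and the norms involved typically grow exponentially with $M$.

The first purpose of this paper is to prove the main theorem of \cite{BLP} without interlaced sums, fourth moments or
the steady state. We keep the Duhamel formula and the elementary contraction estimates of \cite{BLTV,BLP}. The new
step is to describe a Maxwellian reservoir by a single Fourier coordinate, its radius. A collision with the reservoir
and a collision with the thermostat then evaluate \emph{the same function at two nearby points of the same sphere}.
Landau's classical interpolation argument \cite{Landau} bounds the difference of the two values.

The second purpose is to correct one point in the statement. In \cite{BLP} the constant is declared independent of $M$
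and of the initial state. This cannot hold when the total momentum of the system has very large fluctuations. We prove
the estimate for all initial states with an explicit constant, and we show that this constant is large only when it
has to be. Thus we recover the uniform estimate of \cite{BLP} on every class of initial states on which it is true.

Section \ref{sec:model} gives the model and the results. The key inequality is stated in Section \ref{sec:ineq}, and
Section \ref{sec:out} collects some comments. Sections \ref{sec:lemmas} and \ref{sec:proof} prove the main theorem,
with the standard contraction estimates reproved in Appendix \ref{app:basic}. Appendix \ref{app:sharp} contains the
lower bound on the constant and is not needed for the theorem.

\section{Model and Results}\label{sec:model}

The velocities in the system are $\uv=(v_1,\dots,v_M)\in\R^{3M}$. Those in the $+$ and $-$ reservoirs are
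$\uu\in\R^{3N}$ and $\uw\in\R^{3N}$. In a collision with direction $\omega\in\mathbb S^2$, two particles exchange the
components of their velocities along $\omega$:
\[
v^*=v-((v-u)\cdot\omega)\,\omega,\qquad u^*=u+((v-u)\cdot\omega)\,\omega .
\]
Let $d\omega$ be the uniform probability measure on $\mathbb S^2$, so that $\int(x\cdot\omega)\,\omega\,d\omega=x/3$.
Fix temperatures $T_+\ge T_->0$. For $\sigma=\pm$ let $\Gamma^n_\sigma$ be the centered Gaussian density on $\R^{3n}$
with covariance $T_\sigma\Id$. The collision and thermostat operators are
\[
R[g](v,u)=\int g(v^*,u^*)\,d\omega,\qquad B^\sigma[g](v)=\int_{\R^3}R[g\Gamma^1_\sigma](v,u)\,du .
\]
We write $R^S_{i,j}$ and $R^{R_\sigma}_{i,j}$ for $R$ acting on a pair inside the system or inside reservoir $\sigma$,
and $R^{I_\sigma}_{i,j}$ for $R$ acting on particle $i$ of reservoir $\sigma$ and particle $j$ of the system. Likewise
$B_j^\sigma$ is $B^\sigma$ acting on $v_j$. Given $\lambda\ge0$ and $\mu>0$, set
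\begin{align*}
\cL_S&=\frac1{M-1}\sum_{i<j}(R^S_{i,j}-\Id), &
\cL_{R_\sigma}&=\frac\lambda{N-1}\sum_{i<j}(R^{R_\sigma}_{i,j}-\Id),\\
\cL_{I_\sigma}&=\frac\mu N\sum_{i=1}^N\sum_{j=1}^M(R^{I_\sigma}_{i,j}-\Id), &
\cL_{B_\sigma}&=\mu\sum_{j=1}^M(B^\sigma_j-\Id),
\end{align*}
where an operator with an empty sum is zero. The evolutions with reservoirs and with thermostats are generated by
\[
\cL=\cL_S+\sum_{\sigma=\pm}(\cL_{R_\sigma}+\cL_{I_\sigma}),\qquad
\widetilde\cL=\cL_S+\sum_{\sigma=\pm}\cL_{B_\sigma}.
\]
These operators are bounded on $L^1$, and also on $L^1$ with weight $1+|\cdot|^2$. For a probability density $f_0$ on
$\R^{3M}$ we compare
\[
\scrF_t=e^{\cL t}\bigl[\Gamma_+^N f_0\Gamma_-^N\bigr]\qquad\text{and}\qquad
\widetilde\scrF_t=\Gamma^N_+\tilde f_t\,\Gamma^N_-,\quad\text{where }\tilde f_t=e^{\widetilde\cL t}f_0 .
\]
For an integrable function $g$ on $\R^n$ put
\[
\hat g(k)=\int e^{ik\cdot x}g(x)\,dx,\qquad \|g\|_*=\sup_{k\ne0}\frac{|\hat g(k)|}{|k|^2}\in[0,\infty],\qquad
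d_2(f,g)=\|f-g\|_* .
\]
The convention of \cite{BLP} multiplies every $d_2$ by $4\pi^2$, which only changes numerical constants. Finally, let
\[
\tau(f)=\frac1{3M}\int|\uv|^2f(\uv)\,d\uv,\qquad T_S=\tau(f_0),\qquad d_\sigma=d_2(f_0,\Gamma_\sigma^M),\qquad
D=\max\{d_+,d_-\}.
\]

\begin{theorem}\label{thm:main}
Let $f_0$ be a probability density on $\R^{3M}$ with zero mean and $T_S<\infty$, and set
\[
E(f_0)=\max\{T_+,\ T_S,\ M^{-3/5}D\}.
\]
Then, for all $M,N\ge1$ and $t\ge0$,
\begin{equation}\label{eq:main}
d_2(\scrF_t,\widetilde\scrF_t)\le \frac{4M}{\sqrt N}\,E(f_0)^{\frac56}
\Bigl(9\bigl(1-e^{-\frac\mu9t}\bigr)\bigl(d_+^{\frac16}+d_-^{\frac16}\bigr)+2\mu\,(T_+-T_-)^{\frac16}\,t\Bigr).
\end{equation}
\end{theorem}

When $T_+=T_-$ the bound is uniform in time. To compare it with \cite[Theorem 2.1]{BLP}, let $E_4(f_0)$ be the maximum
of $\int|m|f_0$ over all monomials $m$ of degree $0,\dots,4$ in the components of $\uv$. When this is finite, define
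\[
\kappa(f_0)=\max\Bigl\{1,\ \frac{D}{M^{3/5}E_4(f_0)}\Bigr\}.
\]
Since $E_4(f_0)\ge\max\{1,T_S\}$, we have $E(f_0)\le\max\{1,T_+\}\,\kappa(f_0)E_4(f_0)$. This gives the estimate of
\cite{BLP}.\footnote{In \cite{BLP} the factor $d_+^{1/6}+d_-^{1/6}$ appears as $(d_+^{1/6}+d_-)^{1/6}$, apparently
through a misplaced parenthesis. That version follows from \eqref{eq:BLP} after enlarging $C_1$, because
$d_+\le d_-+(T_+-T_-)/2$ and $1-e^{-\mu t/9}\le\mu t/9$. Proposition \ref{prop:sharp} and its proof apply to both
versions.}

\begin{corollary}\label{cor:BLP}
If $f_0$ has zero mean and $E_4(f_0)<\infty$, then
\begin{equation}\label{eq:BLP}
d_2(\scrF_t,\widetilde\scrF_t)\le C\frac{M}{\sqrt N}\,E_4(f_0)^{\frac56}
\Bigl(\bigl(1-e^{-\frac\mu9t}\bigr)\bigl(d_+^{\frac16}+d_-^{\frac16}\bigr)+(T_+-T_-)^{\frac16}\,t\Bigr)
\end{equation}
with $C=C_1\,\kappa(f_0)^{5/6}$, where $C_1$ depends only on $\mu$ and $T_+$.
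\end{corollary}

The factor $\kappa(f_0)^{5/6}$ is absent from \cite{BLP}, where the states are taken to be permutation invariant. It
is necessary for every such state for which it is large.

\begin{proposition}\label{prop:sharp}
Let $f_0$ be permutation invariant, with zero mean, $E_4(f_0)<\infty$ and $\kappa(f_0)\ge T_++9$. If, for some $N$,
\eqref{eq:BLP} holds for all $t>0$ with a constant $C$, then
\[
C\ge\frac{\mu}{4\mu+18}\,\kappa(f_0)^{\frac56}.
\]
\end{proposition}

Hence \eqref{eq:BLP} holds with a single constant on a family of permutation invariant states if and only if $\kappa$
is bounded on that family. In that case Corollary \ref{cor:BLP} provides the constant.

\begin{remark}\label{rem:kappa}
Let $\rho$ be the largest eigenvalue of the covariance matrix of $f_0$. Then
\begin{equation}\label{eq:rho}
\rho-T_\sigma\le 2d_\sigma\le\rho+T_\sigma .
\end{equation}
The first inequality follows by letting $k\to0$ in the definition of $d_2$. The second follows from
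$|\hat f_0(k)-1|\le\rho|k|^2/2$ and the analogous bound for $\Gamma^M_\sigma$.

If different particles are uncorrelated, as in a product state, then $\rho\le3E_4(f_0)$ and $\kappa\le(3+T_+)/2$. More
generally, $\kappa$ is bounded whenever $\rho=O(M^{3/5}E_4(f_0))$. For every state $\rho\le 3ME_4(f_0)$, so
\eqref{eq:BLP} always holds with $C=O(M^{1/3})$, independently of $N$ and $f_0$.

This growth does occur. Take $v_j=X_0+X_j$, where $X_0,\dots,X_M$ are independent standard Gaussian vectors in $\R^3$.
Then $E_4(f_0)=12$ and $\rho=M+1$. Thus $\kappa$ is of order $M^{2/5}$, and Proposition \ref{prop:sharp} forces $C$ to
grow like $M^{1/3}$.
\end{remark}

\section{The key inequality}\label{sec:ineq}

The Fourier transform of a Maxwellian is constant on spheres centered at the origin. The first lemma says that the
Fourier transform of a nearby distribution varies slowly on these spheres. Its constants do not depend on the
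dimension.

\begin{lemma}\label{lem:sphere}
Let $g$ be a probability density on $\R^n$ with zero mean and finite second moment. Suppose that
$|\hat g(y)-e^{-T|y|^2/2}|\le d\,|y|^2$ for all $y$, where $T>0$, and set $L=T+2d$. Then
\begin{equation}\label{eq:hess}
|\partial_e\partial_{e'}\hat g(y)|\le L\qquad\text{for all $y$ and all unit vectors $e,e'$},
\end{equation}
and
\begin{equation}\label{eq:sphere}
|\hat g(p)-\hat g(q)|\le\sqrt{8dL}\;|p|\,|p-q|\qquad\text{whenever }|p|=|q| .
\end{equation}
\end{lemma}

From it we obtain the comparison between a reservoir and a thermostat.

\begin{lemma}\label{lem:key}
Let $f$ be a probability density on $\R^{3M}$ with zero mean and $\tau=\tau(f)<\infty$. Fix $\sigma=\pm$ and set
$T=T_\sigma$, $d=d_2(f,\Gamma^M_\sigma)$ and $E=\max\{T,\tau,M^{-3/5}d\}$. Then
\[
\bigl\|(\cL_{I_\sigma}-\cL_{B_\sigma})[\Gamma_+^Nf\,\Gamma^N_-]\bigr\|_*\le
4\mu\frac M{\sqrt N}\,E^{\frac56}d^{\frac16}.
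\]
\end{lemma}

\section{Outlook}\label{sec:out}

The authors of \cite{BLP} point out that their estimate is informative only when $N\gg M^2$. Our proof also gives a
bound for which $N\gg M$ is enough. If $N\ge M$, inequality \eqref{eq:second} below bounds the norm in Lemma
\ref{lem:key} by $2\mu\sqrt{M/N}\,(T+2d)$. Inserting this and \eqref{eq:relax} into \eqref{eq:duhamel} yields
\[
d_2(\scrF_t,\widetilde\scrF_t)\le 6\sqrt{\frac MN}\,\bigl(d_++d_-+\mu T_+t\bigr).
\]
Unlike \eqref{eq:main}, this bound does not vanish at equilibrium. Neither bound reaches the time scale $N/M$ on which
the temperatures of the reservoirs change.

It is suggested in \cite{BLP} that the rate $N^{-1/2}$ is tied to conservation of momentum. Formula \eqref{eq:slope}
supports this: collisions correlate the total momenta of the system and of a reservoir at a rate proportional to
$\sqrt{M/N}$, and a thermostat creates no such correlation.

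Finally, the dependence on $M$ found in Proposition \ref{prop:sharp} enters the argument of \cite{BLP} through Lemma
3.3 of that paper. The lemma is applied with a parameter $\xi\in\R^{3M}$, and its constant depends on the dimension $n$
of $\xi$. For instance, all partial derivatives of $H(\eta,\xi)=\sin\eta_1\,\sin(\xi_1+\dots+\xi_n)$ are bounded by
$1$, whereas $\sup|H|/(|\eta|^2+|\xi|^2)=\sqrt n/2$.

\section{Proof of the key Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:sphere}}

Taking $y=se$ and $s\to0$ in the hypothesis gives $\int(e\cdot x)^2g(x)\,dx\le T+2d=L$ for every unit vector $e$. Now
\eqref{eq:hess} follows from the Cauchy--Schwarz inequality.

For \eqref{eq:sphere} we follow Landau \cite{Landau} and bound a first derivative by the function and its second
derivative. Let $H(y)=\hat g(y)-e^{-T|y|^2/2}$, so that $|\partial_e^2H|\le L+T=2(T+d)$. To estimate
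$|\partial_eH(y)|$ we may change the sign of $e$ and assume $e\cdot y\le0$. Then $|y+se|^2\le|y|^2+s^2$ for $s>0$, and
Taylor's formula gives
\[
s\,|\partial_eH(y)|\le|H(y+se)|+|H(y)|+(T+d)s^2\le 2d|y|^2+Ls^2 .
\]
Dividing by $s$ and minimizing, we get $|\partial_eH(y)|\le\sqrt{8dL}\,|y|$. If $|p|=|q|$, then
$\hat g(p)-\hat g(q)=H(p)-H(q)$, and $|y|\le|p|$ on the segment joining $p$ and $q$. This proves \eqref{eq:sphere}.
\qed

\subsection{Proof of Lemma \ref{lem:key}}

We take $\sigma=+$; the other case is identical. Let $\ueta,\uxi,\uzeta$ be the variables dual to $\uu,\uv,\uw$, and
define
\[
\Phi(\uxi,r)=\hat f(\uxi)\,e^{-Tr^2/2},\qquad(\uxi,r)\in\R^{3M+1}.
\]
This is the Fourier transform of the product of $f$ and a one dimensional Gaussian of variance $T$. Lemma
\ref{lem:sphere} applies to it, with $L=T+2d$. From now on $r=|\ueta|$ and $z=(\uxi,r)$. The Fourier transform of
$\Gamma_+^Nf\,\Gamma_-^N$ is then $\Phi(z)\widehat\Gamma^N_-(\uzeta)$.

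\paragraph{Two points on a sphere.}
Given $i$, $j$ and $\omega$, put $a=\eta_i\cdot\omega$ and $b=\xi_j\cdot\omega$. Let $\ue\in\R^{3M}$ be the unit vector
with $\omega$ in block $j$ and zeros elsewhere. A collision is an orthogonal reflection, so $R$ commutes with the
Fourier transform. Thus $R^{I_+}_{i,j}$ acts on the Fourier variables by exchanging $a$ and $b$. The thermostat makes
the same exchange with a partner whose Fourier variable is zero, that is,
\begin{equation}\label{eq:Bhat}
\widehat{B^\sigma_j[f]}(\uxi)=\int\hat f(\uxi-b\ue)\,e^{-T_\sigma b^2/2}\,d\omega .
\end{equation}
Write $\av{\,\cdot\,}=\frac1{MN}\sum_{i,j}\int\cdot\;d\omega$. The multiples of the identity in $\cL_{I_+}$ and
$\cL_{B_+}$ cancel, so the Fourier transform of $(\cL_{I_+}-\cL_{B_+})[\Gamma_+^Nf\,\Gamma_-^N]$ equals
$\mu M\av{\Phi(p)-\Phi(q)}\,\widehat\Gamma^N_-(\uzeta)$, where
\[
p=\Bigl(\uxi-b\ue+a\ue,\ \sqrt{r^2+b^2-a^2}\Bigr),\qquad q=\Bigl(\uxi-b\ue,\ \sqrt{r^2+b^2}\Bigr).
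\]
It is therefore enough to show that
\begin{equation}\label{eq:goal}
|\av{\Phi(p)-\Phi(q)}|\le\frac{4}{\sqrt N}\,E^{\frac56}d^{\frac16}\,|z|^2 .
\end{equation}
We may assume $r>0$, since otherwise $p=q$. As $\uxi-b\ue$ is orthogonal to $\ue$, we have $|p|=|q|=|z|$. Moreover
$p-q=(a\ue,-c)$ with $0\le c\le a^2/r\le|a|$. We record that
\begin{equation}\label{eq:sizes}
|p-q|\le\sqrt2\,|a|,\qquad|q-z|\le\sqrt2\,|b|,\qquad\av{a^2}=\frac{r^2}{3N},\qquad\av{b^2}=\frac{|\uxi|^2}{3M}.
\end{equation}

\paragraph{The case $d\le T$.}
Here $L\le3T$. By \eqref{eq:sphere} and \eqref{eq:sizes},
\[
|\av{\Phi(p)-\Phi(q)}|\le4\sqrt{dL}\;|z|\,\av{a^2}^{\frac12}\le\frac{4\sqrt{dT}}{\sqrt N}\,|z|^2 .
\]
Since $\sqrt{dT}\le T^{5/6}d^{1/6}$, this gives \eqref{eq:goal}.

\paragraph{The case $d>T$.}
Now we average the linear term before taking absolute values, which gains a factor $\sqrt M$. Let $m_j=\int|v_j|^2f$,
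so that $\av{m_j}=3\tau$. The second derivative of $\Phi$ along $p-q$ is bounded by the corresponding second moment,
which is at most $a^2m_j+c^2T$. Using this, then \eqref{eq:hess}, and then $\partial_r\Phi=-Tr\Phi$, we find
\begin{align*}
|\Phi(p)-\Phi(q)-\nabla\Phi(q)\cdot(p-q)|&\le\tfrac12(m_j+T)\,a^2,\\
|(\nabla\Phi(q)-\nabla\Phi(z))\cdot(p-q)|&\le2L\,|ab|,\\
|\nabla\Phi(z)\cdot(p-q)-\nabla\Phi(z)\cdot(a\ue,0)|&\le Trc\le Ta^2 .
\end{align*}
Each block of the vector $\av{a\ue}$ equals $\frac1{3MN}\sum_i\eta_i$, so $|\av{a\ue}|\le r/(3\sqrt{MN})$. Since
$\nabla\Phi(0)=0$, \eqref{eq:hess} gives $|\nabla\Phi(z)\cdot(\av{a\ue},0)|\le L|z|^2/(3\sqrt{MN})$. Also
$2\av{|ab|}\le|z|^2/(3\sqrt{MN})$ by \eqref{eq:sizes}. Adding up, and noting that $a$ does not depend on $j$, we obtain
\begin{equation}\label{eq:second}
|\av{\Phi(p)-\Phi(q)}|\le\Bigl(\frac{2L}{3\sqrt{MN}}+\frac{T+\tau}{2N}\Bigr)|z|^2 .
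\end{equation}
This holds for every $d$, and $\tau\le L$ by \eqref{eq:hess} at the origin. When $d>T$ we have
\[
\frac{2L}{3\sqrt M}\le\frac{2d}{\sqrt M}=2\bigl(M^{-\frac35}d\bigr)^{\frac56}d^{\frac16}\le2E^{\frac56}d^{\frac16},
\qquad
\frac{T+\tau}2\le\min\{E,2d\}\le2E^{\frac56}d^{\frac16},
\]
and \eqref{eq:goal} follows. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Collisions inside a reservoir preserve its Maxwellian, so $\cL_{R_\sigma}\widetilde\scrF_s=0$. Differentiating
$e^{\cL(t-s)}\widetilde\scrF_s$ in $s$ gives Duhamel's formula
\[
\scrF_t-\widetilde\scrF_t=\sum_{\sigma=\pm}\int_0^te^{\cL(t-s)}(\cL_{I_\sigma}-\cL_{B_\sigma})\widetilde\scrF_s\,ds .
\]
By Lemma \ref{lem:basic}, $e^{\cL t}$ does not increase $\|\cdot\|_*$. Hence
\begin{equation}\label{eq:duhamel}
d_2(\scrF_t,\widetilde\scrF_t)\le
\sum_{\sigma=\pm}\int_0^t\bigl\|(\cL_{I_\sigma}-\cL_{B_\sigma})\widetilde\scrF_s\bigr\|_*\,ds .
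\end{equation}
We apply Lemma \ref{lem:key} to $f=\tilde f_s$. By \eqref{eq:relax}, we have $\tau\le\max\{T_S,T_+\}$ and
$d\le\max\{d_\sigma,T_+\}$, so $E\le E(f_0)$. Again by \eqref{eq:relax},
$d^{1/6}\le e^{-\mu s/9}d_\sigma^{1/6}+(T_+-T_-)^{1/6}$. Therefore
\[
d_2(\scrF_t,\widetilde\scrF_t)\le4\mu\frac M{\sqrt N}E(f_0)^{\frac56}\sum_{\sigma=\pm}
\int_0^t\Bigl(e^{-\frac\mu9s}d_\sigma^{\frac16}+(T_+-T_-)^{\frac16}\Bigr)ds ,
\]
which is \eqref{eq:main}. \qed

\appendix

\section{Basic properties of the evolutions}\label{app:basic}

The following estimates are variants of those in \cite{CLM,Evans,BLTV,BLP}. We compare $\tilde f_t$ directly with the
Maxwellians, so the steady state plays no role.

\begin{lemma}\label{lem:basic}
For every $G\in L^1$ we have $\|e^{\cL t}G\|_*\le\|G\|_*$. For $f_0$ as in Theorem \ref{thm:main}, $\tilde f_t$ is a
probability density with zero mean, and
\begin{equation}\label{eq:relax}
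\tau(\tilde f_t)\le\max\{T_S,T_+\},\qquad
d_2(\tilde f_t,\Gamma^M_\sigma)\le e^{-\frac{2\mu}3t}d_\sigma+\bigl(1-e^{-\frac{2\mu}3t}\bigr)\frac{T_+-T_-}4 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\cL=Q-\Lambda\Id$ and $\widetilde\cL=\widetilde Q-\widetilde\Lambda\Id$, where $\Lambda$ and $\widetilde\Lambda$
are the total collision rates. Each $R_{i,j}$ is an average of orthogonal changes of variables, so it does not increase
$\|\cdot\|_*$. Thus $\|QG\|_*\le\Lambda\|G\|_*$. From \eqref{eq:Bhat} and
$\sum_j\int|\uxi-b\ue|^2d\omega=(M-\frac13)|\uxi|^2$ we also get
$\|\widetilde Qg\|_*\le(\widetilde\Lambda-\frac{2\mu}3)\|g\|_*$. Expanding $e^{Qt}$ and $e^{\widetilde Qt}$ in power
series gives
\[
\|e^{\cL t}G\|_*\le\|G\|_*,\qquad\|e^{\widetilde\cL t}g\|_*\le e^{-\frac{2\mu}3t}\|g\|_* .
\]
Next, $\widetilde\cL\Gamma_\sigma^M=\mu\sum_j(B_j^{-\sigma}-B_j^\sigma)\Gamma^M_\sigma$. Since
$|e^{-T_+b^2/2}-e^{-T_-b^2/2}|\le(T_+-T_-)b^2/2$, formula \eqref{eq:Bhat} gives
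$\|\widetilde\cL\Gamma^M_\sigma\|_*\le\mu(T_+-T_-)/6$. The bound on $d_2$ now follows from
\[
\tilde f_t-\Gamma^M_\sigma=e^{\widetilde\cL t}(f_0-\Gamma^M_\sigma)
+\int_0^te^{\widetilde\cL s}\widetilde\cL\Gamma^M_\sigma\,ds .
\]
Finally, $B^\sigma_j$ replaces $v_j\cdot\omega$ by an independent centered Gaussian of variance $T_\sigma$, while
$R^S_{i,j}$ acts linearly on $\uv$ and preserves $|\uv|$. Both preserve the set of probability densities with zero
mean, and $\frac d{dt}\tau(\tilde f_t)=\frac\mu3\bigl(T_++T_--2\tau(\tilde f_t)\bigr)$. This gives the bound on $\tau$.
\end{proof}

\section{Momentum correlations and proof of Proposition \ref{prop:sharp}}\label{app:sharp}

Let $V=M^{-1/2}\sum_jv_j$ and $U=N^{-1/2}\sum_iu_i$, and let $\gamma(t)=\int(V\cdot U)\,\scrF_t$. The same integral
against $\widetilde\scrF_t$ is zero. Letting $k\to0$ in the definition of $d_2$ shows that the covariance matrices of
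$\scrF_t$ and $\widetilde\scrF_t$ differ by at most $2d_2(\scrF_t,\widetilde\scrF_t)$ in operator norm. The three
components of $V$ and of $U$ are linear forms of norm one, so
\begin{equation}\label{eq:gamma}
|\gamma(t)|\le6\,d_2(\scrF_t,\widetilde\scrF_t).
\end{equation}

We compute $\gamma'(0)$, writing $\EXP$ for the expectation under $\scrF_0$. Internal collisions preserve $V$ and $U$.
A collision with the $-$ reservoir changes $V$ by an amount independent of the centered vector $U$, and so contributes
nothing. A collision between $v_j$ and $u_i$ transfers the momentum $y=((v_j-u_i)\cdot\omega)\omega$ and changes
$V\cdot U$ by
\[
\frac{V\cdot y}{\sqrt N}-\frac{U\cdot y}{\sqrt M}-\frac{|y|^2}{\sqrt{MN}} .
\]
These collisions have total rate $\mu M$. Averaging over $i,j,\omega$ gives
$\av y=\frac13(V/\sqrt M-U/\sqrt N)$ and $\EXP\av{|y|^2}=T_S+T_+$. Since $\EXP(V\cdot U)=0$ and $\EXP|U|^2=3T_+$, we
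obtain
\begin{equation}\label{eq:slope}
\gamma'(0)=\frac\mu3\sqrt{\frac MN}\,\bigl(\EXP|V|^2-3T_S\bigr).
\end{equation}
In the example of Remark \ref{rem:kappa} this equals $\mu(M-1)\sqrt{M/N}$, while the right side of \eqref{eq:BLP} has
slope of order $CM^{7/6}/\sqrt N$ at $t=0$.

For a general permutation invariant $f_0$, the covariance matrix has equal diagonal blocks $A$ and equal off-diagonal
blocks $A'$. On vectors whose blocks are all equal it acts blockwise as $A+(M-1)A'$, the covariance of $V$. On vectors
whose blocks sum to zero it acts blockwise as $A-A'$. This is the covariance of $(v_1-v_2)/\sqrt2$, whose trace is at
most $6T_S$. Hence $\rho\le\EXP|V|^2+6T_S$, and \eqref{eq:rho} gives
\[
\EXP|V|^2-3T_S\ge2D-T_+-9T_S\ge D .
\]
The last inequality holds because $\kappa(f_0)\ge T_++9$ implies $D\ge(T_++9)E_4(f_0)\ge T_++9T_S$. In particular
$T_+-T_-\le D$. Divide \eqref{eq:BLP} by $t$ and let $t\to0$. By \eqref{eq:gamma} and \eqref{eq:slope},
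\[
\frac\mu{18}\sqrt{\frac MN}\,D\le C\frac M{\sqrt N}E_4(f_0)^{\frac56}\Bigl(\frac{2\mu}9+1\Bigr)D^{\frac16}.
\]
Since $D=\kappa(f_0)M^{3/5}E_4(f_0)$, this is the claimed lower bound on $C$. \qed

\end{document}
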